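\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\w}{\wedge}

\title{On dualities for non-Abelian gauge theories\\ beyond the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grimm and Regalado showed that the gauge fields in the continuous center of a gauge group can be dualized into form fields. We determine all ideals of the gauge algebra for which such a classical duality exists. We allow any gauge group, any gauged sigma model with positive kinetic terms, and any dimension $d\geq3$. An ideal can be dualized around a vacuum if and only if its unbroken generators act trivially on all fields. When this holds we give the dual action in closed form. In particular, the whole nilradical can be dualized whenever the center can. For the converse we prove that every local reformulation with a regular free limit contains a local vector potential for each massless gauge field that couples to a charge. The reformulation need not be Lagrangian or Lorentz invariant. This identifies the smallest gauge algebra that duality can reach, and shows when the dual description survives the addition of charged matter.
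\end{abstract}

\section{Introduction}

In $d$ space-time dimensions a free massless vector can be traded for a $(d-3)$-form, and a free massive vector for a $(d-2)$-form. Part of this duality survives in non-Abelian gauge theories. Grimm and Regalado \cite{GR} studied gauge groups with a continuous center, coupled to group-valued scalars that make the kinetic terms positive. They dualized the gauge fields of the center and obtained a theory with the quotient gauge group and a coupling of Chern-Simons type. Such pairs of descriptions occur in string compactifications, where the gauge group visible in the effective action depends on the duality frame \cite{GPR}.

Two questions remain. The first is whether the center is the limit. A non-central gauge field appears undifferentiated in the field strengths, so the argument of \cite{GR} does not apply to it. The second question was raised in \cite{GR}: does a dual description exist in the presence of matter charged under the center, at least for $d=3$?

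In this work we answer both questions for an arbitrary gauge algebra $\fg$ coupled to an arbitrary sigma model, with positive kinetic terms and $d\geq3$. Fix a vacuum and let $\fh\subset\fg$ be its unbroken algebra. Let $\fz_0\subset\fh$ consist of the central generators that act trivially on all scalars. Our results are the following.
\begin{itemize}
\item[(A)] \emph{The gauge fields of an ideal $\fn\subset\fg$ can be dualized if and only if}
\begin{equation}\label{crit}
\fn\cap\fh\ \subset\ \fz_0\ .
\end{equation}
\emph{The dual action is \eqref{dual} and has gauge algebra $\fg/\fn$.}
\item[(B)] \emph{There is always a dual frame in which only the gauge fields of $\fh/\fz_0$ are left undualized.}
\item[(C)] \emph{This is optimal. Every local formulation of the theory contains a local potential for the linearized field strengths of $\fh/\fz_0$.}
\end{itemize}
Here ``can be dualized'' means that there is a local formulation in which the massless vectors in question are carried by $(d-3)$-forms and the massive ones by $(d-2)$-forms. Local formulations are defined in section \ref{sec:def}. In essence, the gauge-invariant local observables must be power series in the new fields and their derivatives, and the duality must reduce to a local linear duality of the free theories. All statements are classical and local in space-time.

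The construction builds on known methods. Eliminating a massive non-Abelian vector from a first-order action goes back to \cite{SOS,FT}, and the same step underlies non-Abelian T-duality \cite{dlOQ}. For unbroken Yang-Mills theory this procedure gives an action that is singular at the vacuum \cite{Halpern,CS}. In three and four dimensions dual fields can also be introduced alongside the gauge fields that couple to the charges \cite{NS,dWST}. What we add is a single formula for any ideal obeying \eqref{crit}. It treats massless and massive vectors together, allows general charged scalars, and keeps the quotient gauge symmetry.

On the negative side, duality rotations do not extend to Yang-Mills theory \cite{DT}, and there are strong restrictions on Lagrangian deformations of free form fields and of duality-symmetric actions \cite{HK,BC}. The recent proposal \cite{CHS} avoids the hypotheses of \cite{BC} by adding fields, and retains a one-form potential. Closest to our criterion is the result that in Yang-Mills theories the non-trivial conserved $(d-2)$-forms come from Abelian factors under which nothing is charged \cite{BBH}. That result excludes writing a local expression $*F+\dots$ in the original fields as $dB$ for the other factors. It does not by itself exclude a dual theory in which $B$ has deformed gauge transformations, so that $dB$ is not local in the original fields. Statement (C) covers this possibility, because it assumes nothing about the action or the gauge symmetries of the dual theory. It also covers $d=3$, where the dual fields are scalars. To our knowledge (C) and the equivalence in (A) are new.

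We proceed from an example to the general case. Section \ref{sec:heis} treats the Heisenberg group. In section \ref{sec:general} we construct the dual actions, which proves (B) and the sufficiency of \eqref{crit}. In section \ref{sec:nogo} we prove (C) and the necessity of \eqref{crit}. We conclude in section \ref{sec:concl}.

\section{Dual Heisenberg actions and charged matter}\label{sec:heis}

The three-dimensional Heisenberg group already shows most features of the general case. We first dualize its non-central vectors and then add charged matter.

We work in Minkowski space with mostly plus signature. For a two-form $X$, a one-form $\eta$, a $(d-2)$-form $V$ and a $(d-1)$-form $Y$ we repeatedly use
\begin{align}
V\w*V+2V\w X&\ \simeq\ X\w*X\ ,\label{r1}\\
V\w d\eta&\ \simeq\ \eta\w dV\ ,\label{r2}\\
m^2\eta\w*\eta+2\eta\w Y&\ \simeq\ m^{-2}\,Y\w*Y\ .\label{r3}
\end{align}
The second relation holds up to a total derivative. The first and third hold after eliminating $V$ and $\eta$, respectively, by their algebraic equations of motion.

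\subsection{Heisenberg gauge theory and its duals}

Let $[t_1,t_2]=\kappa\,t_3$, so that $F^a=dA^a$ for $a=1,2$ and $F^3=dA^3+\kappa A^1\w A^2$. As in \cite{GR} we introduce two scalars with $\delta b^a=\lambda^a$, where $\delta A=-d\lambda-[A,\lambda]$. The combinations
\begin{equation}
\eta^a=db^a+A^a\ ,\qquad \cF=F^3-\kappa\,(b^1F^2-b^2F^1)
\end{equation}
are gauge invariant, and we take
\begin{equation}\label{Sheis}
S=-\int F^a\w*F^a+\cF\w*\cF+m^2\,\eta^a\w*\eta^a\ .
\end{equation}
In terms of $C=A^3-\kappa\,(b^1A^2-b^2A^1+b^1db^2)$ one finds
\begin{equation}
F^a=d\eta^a\ ,\qquad \cF=dC+\kappa\,\eta^1\w\eta^2\ ,\qquad
\delta C=-d\hat\lambda\ ,\qquad \hat\lambda=\lambda^3+\kappa\lambda^1b^2\ .
\end{equation}

Apply \eqref{r1} to $\cF$. Then $C$ is a Lagrange multiplier, which sets the new $(d-2)$-form equal to $dB$. This gives the Abelian dual action of \cite{GR},
\begin{equation}\label{S1}
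S_1=-\int F^a\w*F^a+m^2\eta^a\w*\eta^a+dB\w*dB+2\kappa\,dB\w\eta^1\w\eta^2\ .
\end{equation}

One can continue. Apply \eqref{r1} to $F^2=d\eta^2$ and use \eqref{r2}. The field $\eta^2$ is now auxiliary, and \eqref{r3} yields
\begin{equation}\label{S2}
\begin{gathered}
S_2=-\int F^1\w*F^1+m^2\eta^1\w*\eta^1+dB\w*dB+V_2\w*V_2+m^{-2}\,Y\w*Y\ ,\\
Y=dV_2-\kappa\,\eta^1\w dB\ .
\end{gathered}
\end{equation}
We have dualized the non-central Abelian ideal spanned by $t_2$ and $t_3$. The action is polynomial, and the structure constant has moved into the field strength of $V_2$.

Finally, treating both $F^a$ in \eqref{S1} in this way gives
\begin{equation}\label{S3}
S_3=-\int dB\w*dB+V_a\w*V_a+m^2\eta^a\w*\eta^a+2\kappa\,dB\w\eta^1\w\eta^2+2\eta^a\w dV_a\ .
\end{equation}
Both $\eta^a$ are auxiliary. They can be eliminated by inverting a matrix that is linear in $dB$ and non-degenerate at $dB=0$. None of the original gauge fields is left.

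\subsection{Adding charged matter}\label{sec:matter}

Now add a complex scalar with $\delta\chi=iq\hat\lambda\chi$, $q\neq0$, and kinetic term $\overline{D\chi}\w*D\chi$, where $D\chi=d\chi+iqC\chi$. The outcome depends on whether $t_3$ is broken.

Suppose first that there is a third scalar with $\delta b^3=p\hat\lambda$ and kinetic term $m_3^2\,\eta^3\w*\eta^3$, where $\eta^3=C+db^3/p$. Define $\chi_0=e^{-iqb^3/p}\chi$ and $j=q\,{\rm Im}(\bar\chi_0d\chi_0)$. The two new kinetic terms add up to
\begin{equation}
d\bar\chi_0\w*d\chi_0+(m_3^2+q^2|\chi_0|^2)\,\eta^3\w*\eta^3+2\eta^3\w*j\ .
\end{equation}
Since $\cF=d\eta^3+\kappa\,\eta^1\w\eta^2$, the rules \eqref{r1}--\eqref{r3} remove $\eta^3$ and give
\begin{equation}\label{S4}
\begin{split}
S_4=-\int\ &F^a\w*F^a+m^2\eta^a\w*\eta^a+d\bar\chi_0\w*d\chi_0+V\w*V\\
&+2\kappa\,V\w\eta^1\w\eta^2+\frac{(dV+*j)\w*(dV+*j)}{m_3^2+q^2|\chi_0|^2}\ .
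\end{split}
\end{equation}
Charged matter is thus no obstacle. If $b^3$ is periodic, the discrete remnant of the center acts on $\chi_0$ by a phase.

Without $b^3$ the generator $t_3$ is unbroken at $\chi=0$, and indeed \eqref{S4} becomes singular there when $m_3=0$. There is a physical reason to expect that no other method will succeed. In terms of a $(d-3)$-form, a uniform magnetic field $\cF_{12}$ is a configuration independent of $x^1$ and $x^2$. On a charged field in this background, however, the translations along $x^1$ and $x^2$ do not commute. This remark is only a motivation, and the proof is given in section \ref{sec:nogo}.

\section{Dual actions for general gauge groups}\label{sec:general}

In subsection \ref{sec:setup} we introduce the theories and collect some facts about their vacua. We dualize an ideal in subsection \ref{sec:ideal}, and construct the frame with the smallest gauge algebra in subsection \ref{sec:min}.

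\subsection{Gauge theories and their vacua}\label{sec:setup}

Let a connected Lie group $G$ act by isometries on a connected Riemannian manifold $(M,g)$, and let $\xi_x$ be the Killing vector of $x\in\fg$. For scalars $\phi$ with values in $M$ we set
\begin{equation}
D\phi=d\phi+\xi_A(\phi)\ ,\qquad F=dA+\tfrac12[A,A]\ .
\end{equation}
These are covariant under $\phi\to u\phi$, $A\to uAu^{-1}-du\,u^{-1}$. The action is
\begin{equation}\label{S}
S=-\int Q(F,*F)+g(D\phi,*D\phi)+U*1\ ,
\end{equation}
with wedge products understood. The potential $U$ is invariant. The gauge-coupling function $Q_\phi$ is a positive-definite form on $\fg$ obeying
\begin{equation}\label{Qtrans}
Q_{u\phi}({\rm Ad}_ux,{\rm Ad}_uy)=Q_\phi(x,y)\ .
\end{equation}
This class contains the models of \cite{GR} with positive kinetic terms, and their extensions by charged scalars.

A vacuum is a critical point $\phi_0$ of $U$, with $A=0$. With $\fz$ the center of $\fg$, we define
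\begin{equation}
\fh=\{x\in\fg:\ \xi_x(\phi_0)=0\}\ ,\qquad \fz_0=\{x\in\fz:\ \xi_x\equiv0\}\ .
\end{equation}
Let $\nu\subset T_{\phi_0}M$ be the orthogonal complement of the $G$-orbit. The algebra $\fh$ acts on $\nu$ preserving $g$. By \eqref{Qtrans} it acts on $\fg$ preserving $Q_{\phi_0}$. We thus obtain an orthogonal representation
\begin{equation}\label{rho}
\rho:\ \fh\ \to\ \mathfrak{so}(\nu\oplus\fg)\ ,\qquad \ker\rho=\fz_0\ .
\end{equation}
To check the kernel, suppose $\rho(x)=0$. Then $x$ is central. It acts trivially on $\nu$ and on the tangent space $\fg/\fh$ of the orbit. The Killing vector $\xi_x$ therefore vanishes at $\phi_0$ together with its first derivatives, and hence vanishes identically. The opposite inclusion is clear.

Positivity of $Q$ has a second consequence. Let $\fn_{\rm nil}$ be the nilradical of $\fg$, that is, its largest nilpotent ideal. It contains $\fz$. For $x\in\fn_{\rm nil}$ the map ${\rm ad}_x$ is nilpotent on $\fg$, while for $x\in\fh$ it is antisymmetric with respect to $Q_{\phi_0}$. A map with both properties is zero, so
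\begin{equation}\label{nil}
\fn_{\rm nil}\cap\fh=\fz\cap\fh\ .
\end{equation}
Every non-central generator of the nilradical is thus broken in every vacuum.

We will also need unitary gauge \cite{CWZ}. Let $\fp$ be the $Q_{\phi_0}$-orthogonal complement of $\fh$ in $\fg$. Near $\phi_0$ one can write uniquely $\phi=e^{\pi}\cdot{\rm Exp}_{\phi_0}(s)$ with small $\pi\in\fp$ and $s\in\nu$. The gauge transformation $e^{-\pi}$, which is a local function of the fields, removes $\pi$ and leaves
\begin{equation}\label{unitary}
s\in\nu\ ,\qquad A=A_\fh+\eta\ ,\qquad \eta\in\fp\ .
\end{equation}
Under the residual $\fh$ gauge symmetry $A_\fh$ is a connection, while $s$, $\eta$ and $F$ transform linearly. The linearized equations are Klein-Gordon equations for $s$, Maxwell equations for $A_\fh$ and Proca equations for $\eta$.

\subsection{Dualization of an ideal}\label{sec:ideal}

Let $\fn$ be an ideal satisfying \eqref{crit}, and put $\fk=\fn\cap\fh$. The kernel of the map $x\mapsto\xi_x(\phi)$ on $\fn$ contains $\fk$ for every $\phi$, and equals $\fk$ at $\phi_0$. It therefore equals $\fk$ on an open $G$-invariant neighborhood of $\phi_0$. We work on this set.

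The first step is to find good variables. At each point $\phi$ define:
\begin{itemize}
\item $P:\fg\to\fn$, the $Q_\phi$-orthogonal projector;
\item $\fm$, the $Q_\phi$-orthogonal complement of $\fk$ in $\fn$;
\item $T(x,y)=g(\xi_x,\xi_y)$, which is positive definite on $\fm$;
\item $\omega:T_\phi M\to\fm$, such that $\xi_{\omega(v)}$ is the orthogonal projection of $v$ onto the $\fn$-orbit.
\end{itemize}
All four are $G$-equivariant, because $\fn$ and $\fk$ are ideals. Let $\tilde A=A\bmod\fn$ be the gauge field of $\fg/\fn$, and fix a linear section $\iota:\fg/\fn\to\fg$. We write
\begin{equation}\label{split}
A=\hat A+C+\eta\ ,\qquad \hat A=\iota\tilde A-\omega\big(d\phi+\xi_{\iota\tilde A}\big)\ ,\qquad \eta=\omega(D\phi)\ .
\end{equation}
To see what this means, set $A=\iota\tilde A+x_\fk+x_\fm$ with $x_\fk\in\fk$ and $x_\fm\in\fm$. Then $C=x_\fk$ and $\eta=x_\fm+\omega(d\phi+\xi_{\iota\tilde A})$. Thus \eqref{split} is an invertible local change of variables from $A$ to $(\tilde A,C,\eta)$.

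The field $\eta$ is covariant, so $\hat A+C$ is a connection. Hence $\hat A$, which depends only on $\phi$ and $\tilde A$, transforms as a connection up to a $\fk$-valued one-form. Since $\fk\subset\fz_0$, the derivative $\hat D$ built from $\hat A$ is covariant. The curvature $\hat F$ of $\hat A$ is covariant up to an exact $\fk$-valued two-form. Moreover,
\begin{equation}
D\phi=\hat D\phi+\xi_\eta\ ,\qquad F=\hat F+dC+\hat D\eta+\tfrac12[\eta,\eta]\ .
\end{equation}
The two terms in $D\phi$ are orthogonal, and the last three terms in $F$ lie in $\fn$. The action \eqref{S} becomes
\begin{equation}\label{Ssplit}
S=-\int\tilde\cL+T(\eta,*\eta)+Q(PF,*PF)\ ,
\end{equation}
where
\begin{equation}
\tilde\cL=Q\big((1-P)\hat F,*(1-P)\hat F\big)+g(\hat D\phi,*\hat D\phi)+U*1\ .
\end{equation}
This is a Lagrangian of the type \eqref{S} for $\fg/\fn$, with scalars in the local quotient of $M$ by the $\fn$-orbits.

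Next we introduce an $\fn^*$-valued $(d-2)$-form $\cH$ and the parent action
\begin{equation}\label{parent}
S_{\rm par}=-\int\tilde\cL+T(\eta,*\eta)+Q_\fn^{-1}(\cH,*\cH)+2\cH\w\Big(P\hat F+dC+\hat D\eta+\tfrac12[\eta,\eta]\Big)\ .
\end{equation}
Here $Q_\fn$ is the restriction of $Q$ to $\fn$, and the pairing of $\fn^*$ with $\fn$ is understood. The equation of motion of $\cH$ is $\cH=Q_\fn*PF$. Inserting it returns \eqref{Ssplit}.

To reach the dual frame we eliminate $C$ and $\eta$ instead. The field $C$ occurs only in the term $2\cH\w dC$, and imposes $d(\cH|_\fk)=0$. Since $\fk$ is central, the general local solution is
\begin{equation}\label{H}
\cH=\hat DB+V\ ,\qquad V|_\fk=0\ ,
\end{equation}
with an $\fn^*$-valued $(d-3)$-form $B$ and $(d-2)$-form $V$. No equation is lost by inserting this solution. In the parent theory the components of $\cH$ along $\fk^*$ equate $dC$ to a two-form built from the other fields. After the insertion, the equation of $B|_\fk$ says that this two-form is closed, which is locally the same statement.

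By \eqref{r2}, the terms containing $\eta$ are
\begin{equation}\label{etaterms}
T(\eta,*\eta)+\cH\w[\eta,\eta]+2\eta\w\hat D\cH\ .
\end{equation}
Expand $\eta=\eta^\alpha_\mu\,t_\alpha\,dx^\mu$ in a basis $t_\alpha(\phi)$ of $\fm$ and define
\begin{equation}
\begin{aligned}
\cK^{\mu\nu}_{\alpha\beta}*1&=T(t_\alpha,t_\beta)\,dx^\mu\w*dx^\nu+\cH([t_\alpha,t_\beta])\w dx^\mu\w dx^\nu\ ,\\
J^\mu_\alpha*1&=dx^\mu\w(\hat D\cH)(t_\alpha)\ .
\end{aligned}
\end{equation}
Then \eqref{etaterms} equals $(\eta\,\cK\,\eta+2\eta J)*1$. The matrix $\cK$ is symmetric, and it is invertible at $\cH=0$. Inserting $\eta=-\cK^{-1}J$ we obtain the dual action
\begin{equation}\label{dual}
S_{\rm dual}=-\int\tilde\cL+Q_\fn^{-1}(\cH,*\cH)+2\cH\w P\hat F-J^\mu_\alpha\,(\cK^{-1})^{\alpha\beta}_{\mu\nu}\,J^\nu_\beta*1\ ,
\end{equation}
with $\cH$ given by \eqref{H}. It contains none of the gauge fields of $\fn$.

Let us discuss its symmetries. The field strength $\cH$ is invariant under
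\begin{equation}
\delta B=\Lambda\ ,\qquad\delta V=-\hat D\Lambda\ ,\qquad d(\Lambda|_\fk)=0\ .
\end{equation}
The action is also invariant under $\fg$ gauge transformations, with $B$ and $V$ in the representation $\fn^*$. The only term that is not manifestly invariant is $\cH\w P\hat F$. It changes by $d(B|_\fk)\w dy$ for a $\fk$-valued one-form $y$, which is a total derivative. The transformations in $\fn$ act without derivatives and leave $\tilde A$ fixed. They serve only to remove the $\dim\fn-\dim\fk$ scalars along the $\fn$-orbits. The result is a gauge theory for $\fg/\fn$ with $\dim\fk$ massless $(d-3)$-forms and $\dim\fn-\dim\fk$ massive $(d-2)$-forms. This proves that \eqref{crit} is sufficient.

If $\fn$ is Abelian, then $\cK$ is independent of $\cH$ and
\begin{equation}\label{dualab}
S_{\rm dual}=-\int\tilde\cL+Q_\fn^{-1}(\cH,*\cH)+T^{-1}(\hat D\cH,*\hat D\cH)+2\cH\w P\hat F\ .
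\end{equation}
This action is quadratic in the form fields and valid for all their values.

If $\fn$ is not Abelian, take $\cH=\tau\,w*(dx^1\w dx^2)$ with $w\in\fn^*$ non-zero on $[\fn,\fn]$. The spatial block of $\cK$ is a positive matrix plus $\tau$ times a non-zero symmetric matrix, so it degenerates at some real $\tau\neq0$. Hence \eqref{dual} is polynomial in the form fields exactly when $\fn$ is Abelian. Otherwise it is rational, as in \cite{FT}, and one should keep the auxiliary field $\eta$ where $\det\cK=0$.

To recover the main formula of \cite{GR}, take $M=G$ and $\fn=\fz$. Let $\theta=\phi^{-1}d\phi+\phi^{-1}A\phi$, so that $\phi^{-1}F\phi=d\theta+\frac12[\theta,\theta]$. Build the action from constant quadratic forms in $\theta$ and $\phi^{-1}F\phi$ that do not mix the central generators $t_\alpha$ with the remaining $t_a$. Then $\eta=\theta^\alpha t_\alpha$, $\hat D\cH=dV$ and
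\begin{equation}
2\cH\w P\hat F=f^\alpha_{ab}\,\cH_\alpha\w\theta^a\w\theta^b\ .
\end{equation}
Up to conventions, \eqref{dualab} is then the dual action of \cite{GR}.

\subsection{Dualization to the smallest gauge algebra}\label{sec:min}

Near a given vacuum one can also dualize massive vectors that do not belong to an ideal. Go to the unitary gauge \eqref{unitary}. Let $\fh'\cong\fh/\fz_0$ be the $Q_{\phi_0}$-orthogonal complement of $\fz_0$ in $\fh$. It is an ideal of $\fh$, because $\fh$ preserves $Q_{\phi_0}$. Write
\begin{equation}
A=A'+C+\eta\ ,\qquad F=dC+D'\eta+Z\ ,\qquad Z=F'+\tfrac12[\eta,\eta]\ ,
\end{equation}
with $A'\in\fh'$, $C\in\fz_0$ and $\eta\in\fp$. Let $P$ now be the $Q_\phi$-orthogonal projector onto the $\fh$-invariant subspace $\fz_0\oplus\fp$, and let $Q'$ be the restriction of $Q$ to this subspace. Since $dC+D'\eta$ lies in it, a parent action for \eqref{S} is
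\begin{equation}\label{parent2}
\begin{split}
S_{\rm par}=-\int\ &Q\big((1-P)Z,*(1-P)Z\big)+g\big(D'\phi+\xi_\eta,*(D'\phi+\xi_\eta)\big)+U*1\\
&+Q'^{-1}(\cH,*\cH)+2\cH\w(dC+D'\eta+PZ)\ .
\end{split}
\end{equation}

The multiplier $C$ imposes $\cH=(dB,V)$ with $B\in\fz_0^*$ and $V\in\fp^*$. After using \eqref{r2}, the Lagrangian is a polynomial of degree at most four in $\eta$ and contains no derivatives of $\eta$. When all other fields take their vacuum values, it equals $g(\xi_\eta,*\xi_\eta)$ up to a constant and a quartic term. So $\eta=0$ is a non-degenerate critical point.

By the implicit function theorem, the equation of $\eta$ has a unique small solution, which is a smooth function of $s$, $D's$, $F'$, $dB$, $V$ and $D'V$ near the vacuum. By uniqueness it is covariant. Inserting it gives a local action for $s$, $A'$, $B$ and $V$, with vector gauge algebra $\fh/\fz_0$. This proves (B).

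\section{Gauge fields that cannot be dualized}\label{sec:nogo}

We now show that the remaining gauge fields cannot be removed. In subsection \ref{sec:def} we specify the class of dual descriptions. In subsection \ref{sec:recon} we construct a vector potential inside any such description, and in subsection \ref{sec:nec} we complete the proof of (A).

\subsection{Local formulations of a gauge theory}\label{sec:def}

We expand around the vacuum. A \emph{local function} is a formal power series in the fields and their derivatives, with constant coefficients and finitely many terms at each order in the fields. A \emph{perturbative solution} is a series $\Psi=\eps\Psi^{(1)}+\eps^2\Psi^{(2)}+\dots$ that solves the field equations order by order. Its coefficients are formal Taylor series in $x$, so convergence and boundary conditions play no role.

A \emph{local formulation} of \eqref{S} consists of finitely many bosonic fields $\Psi$ and a set of local equations solved by $\Psi=0$, with the following properties.
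\begin{itemize}
\item[(i)] Every solution $\Psi^{(1)}$ of the linearized equations is the first term of a perturbative solution.
\item[(ii)] Each perturbative solution $\Psi$ is assigned a perturbative solution $(\phi,A)$ of \eqref{S}. For every gauge-invariant local function $O$ there is a local function $O'$ such that $O[\phi,A]=O'[\Psi]$ for all perturbative solutions $\Psi$.
\item[(iii)] The first-order fields $s^{(1)}$ and $F^{(1)}$ are obtained from $\Psi^{(1)}$ by linear differential operators with constant coefficients. Every linearized solution $(s^{(1)},F^{(1)})$ of \eqref{S} arises in this way.
\end{itemize}
Condition (i) says that perturbation theory around $\Psi=0$ is regular. Condition (iii) says that the duality has a local free limit. Note that $s^{(1)}$ and $F^{(1)}$ are invariant under linearized gauge transformations.

The assignment in (ii) may be non-local, as it is for electric-magnetic duality. Only the gauge invariants have to be local in $\Psi$. The equations for $\Psi$ need not be Lorentz invariant or come from an action. They may have any gauge symmetries, auxiliary fields and higher derivatives.

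We say that the massless vector along $t\in\fh$ is \emph{carried by a $(d-3)$-form} if there is a linear differential operator $B\mapsto\Psi^{(1)}$ with constant coefficients that maps each solution of $d*dB=0$ to a linearized solution with
\begin{equation}\label{carried}
F^{(1)}=t\,*dB\ .
\end{equation}
In appendix \ref{app} we check that the duals of section \ref{sec:general} are local formulations, and that their dualized massless vectors are carried by $(d-3)$-forms in this sense.

Given a local formulation, let $W$ be the space of linear local functions of $\Psi$ modulo the linearized equations and their derivatives. Evaluation at $x=0$ identifies linearized solutions with linear functionals on $W$. Let $\cP$ be the polynomial ring generated by a basis of $W$. Its generators take arbitrary values at $x=0$, so an element of $\cP$ that vanishes on all linearized solutions is zero. The derivatives $\partial_\mu$ act on $\cP$ and preserve the degree. We need one consequence of (i).
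\begin{itemize}
\item[($*$)] \emph{If a local function of $\Psi$ is of order $\eps^k$ on all perturbative solutions, then its $\eps^k$ coefficient is a fixed element of $\cP$ evaluated on $\Psi^{(1)}$.}
\end{itemize}
Indeed, suppose that its lowest homogeneous term has degree $j<k$. Evaluated on $\Psi^{(1)}$, this term is the $\eps^j$ coefficient, so by (i) it vanishes on all linearized solutions. It is therefore a combination of the linearized equations and their derivatives, with polynomial coefficients of degree $j-1$. Subtracting the same combination of the full equations removes this term and changes nothing on solutions. After finitely many steps the function starts in degree at least $k$, and ($*$) follows.

\subsection{Reconstruction of the vector potential}\label{sec:recon}

The precise form of (C) is as follows. \emph{In every local formulation there is a matrix-valued one-form $\hat\alpha$, whose components are linear local functions of $\Psi$, such that on all linearized solutions}
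\begin{equation}\label{C}
d\hat\alpha[\Psi^{(1)}]=\rho\big(F^{(1)}_\fh\big)\ .
\end{equation}
Here $F_\fh^{(1)}$ is the component of $F^{(1)}$ along $\fh$. Projecting $\hat\alpha$ linearly onto $\rho(\fh)\cong\fh/\fz_0$ gives the potential announced in the introduction.

The idea is to use the charged fields themselves as frames. Each frame expresses the connection through gauge invariants, with a pole where the frame degenerates. Comparing three independent frames removes the poles. Extension across loci of high codimension is a standard tool for lifting maps between quotients in invariant theory, see for instance \cite{Schwarz}. We need only an elementary version, which we prove directly.

\paragraph{Three frames.}
In unitary gauge consider
\begin{equation}
\psi=(s,F_{12})\ \in\ \nu\oplus\fg\cong\bbR^\ell\ ,\qquad \nabla=d+\rho(A_\fh)\ ,
\end{equation}
using an orthonormal basis. For $r=1,2,3$ let $E_r$ be the $\ell\times\ell$ matrix with columns
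\begin{equation}
(\nabla_1)^j\psi\ ,\qquad (r-1)\ell\leq j<r\ell\ .
\end{equation}
Gauge transformations multiply all $E_r$ from the left by the same orthogonal matrix. The entries of $E_r^TE_{r'}$ and $E_r^T\nabla E_r$ are therefore gauge-invariant local functions.

On a perturbative solution we expand
\begin{equation}
E_r=\eps\,e_r+O(\eps^2)\ ,\qquad \rho(A_\fh)=\eps\,\alpha+O(\eps^2)\ ,\qquad d\alpha=\rho\big(F_\fh^{(1)}\big)\ .
\end{equation}
By (iii), $e_r=L_r\Psi^{(1)}$ for linear differential operators $L_r$. We do not know that $\alpha$ is local in $\Psi^{(1)}$.

The $3\ell^2$ entries of $e_1,e_2,e_3$ are linearly independent in $W$. To see this, consider linearized fields of \eqref{S} that depend only on $x^0$ and $x^1$, with only $s$ and the space-time component $A_2$ non-zero. Their equations reduce to Klein-Gordon equations with a mass matrix, so their values at $x^0=0$ are arbitrary Taylor series in $x^1$. Hence all $\partial_1^js$ and $\partial_1^jF_{12}=\partial_1^{j+1}A_2$ can be prescribed at the origin. By (iii) these solutions come from some $\Psi^{(1)}$.

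We may thus include these entries among the generators of $\cP$. The determinants
\begin{equation}
\Delta_r=\det e_r
\end{equation}
are then non-zero polynomials in three disjoint sets of variables.

\paragraph{Potentials with poles.}
Consider perturbative solutions with $\Delta_1\Delta_2\Delta_3\neq0$ at $x=0$. Apply $L_r$ to the full solution and set $\hat e_r=L_r\Psi=\eps\,e_r+O(\eps^2)$. Since $e_r$ is invertible, there are matrices $X_r$ such that
\begin{equation}
E_r=\big(1+\eps X_r+O(\eps^2)\big)\,\hat e_r\ .
\end{equation}
Like $\alpha$, the $X_r$ may be non-local in $\Psi$. Inserting this expansion gives
\begin{align}
E_r^TE_{r'}-\hat e_r^T\hat e_{r'}&=\eps^3\,e_r^T\,(X_r^T+X_{r'})\,e_{r'}+O(\eps^4)\ ,\label{c1}\\
E_r^T\nabla E_r-\hat e_r^Td\hat e_r&=\eps^3\Big[e_r^T(\alpha+dX_r)\,e_r+e_r^T(X_r^T+X_r)\,de_r\Big]+O(\eps^4)\ .\label{c2}
\end{align}
By (ii) the left-hand sides are local functions of $\Psi$. They are of order $\eps^3$ on all perturbative solutions, whether or not the $\Delta_r$ vanish, because $E_r-\hat e_r=O(\eps^2)$. By ($*$) their $\eps^3$ coefficients have entries in $\cP$.

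It follows from \eqref{c1} that $X_r^T+X_{r'}$ has entries in $\cP[1/(\Delta_r\Delta_{r'})]$. Using this, and then \eqref{c2}, we find
\begin{equation}
\begin{aligned}
\gamma_{rr'}&\equiv X_r-X_{r'}=(X_r^T+X_r)-(X_r^T+X_{r'})&&\text{has entries in }\cP[1/(\Delta_r\Delta_{r'})]\ ,\\
\alpha_r&\equiv\alpha+dX_r&&\text{has entries in }\cP[1/\Delta_r]\ .
\end{aligned}
\end{equation}
By their definitions these quantities satisfy
\begin{equation}\label{cocycle}
\gamma_{12}+\gamma_{23}+\gamma_{31}=0\ ,\qquad\alpha_1-\alpha_2=d\gamma_{12}\ ,\qquad d\alpha_1=\rho\big(F_\fh^{(1)}\big)\ .
\end{equation}
By (i), these relations hold on every linearized solution with $\Delta_1\Delta_2\Delta_3\neq0$ at the origin. They are therefore identities of rational functions.

\paragraph{Removing the poles.}
Write $\gamma_{rr'}=N_{rr'}/(\Delta_r\Delta_{r'})^n$ with polynomial matrices $N_{rr'}$ and a common $n\geq1$. The first relation in \eqref{cocycle} becomes
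\begin{equation}
N_{12}\,\Delta_3^n+N_{23}\,\Delta_1^n+N_{31}\,\Delta_2^n=0\ .
\end{equation}
The ring $\cP/(\Delta_1^n,\Delta_2^n)$ is the tensor product over $\bbR$ of the polynomial ring in the entries of $e_3$ with a ring in the other variables. Multiplication by $\Delta_3^n$ is injective on the first factor, and hence on the tensor product. The entries of $N_{12}$ thus lie in the ideal $(\Delta_1^n,\Delta_2^n)$. Dividing by $(\Delta_1\Delta_2)^n$ we obtain
\begin{equation}
\gamma_{12}=\beta_1-\beta_2\ ,
\end{equation}
where $\beta_r$ has entries in $\cP[1/\Delta_r]$. The second relation in \eqref{cocycle} now reads
\begin{equation}\label{glue}
\alpha_1-d\beta_1=\alpha_2-d\beta_2\ .
\end{equation}
The denominators on the left are powers of $\Delta_1$, and those on the right are powers of $\Delta_2$. Since $\Delta_1$ and $\Delta_2$ are coprime, both sides are polynomial.

By the third relation in \eqref{cocycle}, the exterior derivative of \eqref{glue} is $\rho(F^{(1)}_\fh)$, which has degree one in $\cP$. As $d$ preserves the degree, the linear part $\hat\alpha$ of \eqref{glue} satisfies \eqref{C}. This proves (C).

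\subsection{Necessity of the criterion}\label{sec:nec}

Suppose that in some local formulation the vector along $t\in\fh$ is carried by a $(d-3)$-form. Choose
\begin{equation}
B=x^0\,dx^3\w\dots\w dx^{d-1}\ ,\qquad *dB=\pm\,dx^1\w dx^2\ ,
\end{equation}
which for $d=3$ means $B=x^0$. This solves $d*dB=0$. The corresponding $\Psi^{(1)}$ is independent of $x^1$ and $x^2$, and so is $\hat\alpha[\Psi^{(1)}]$. The coefficient of $dx^1\w dx^2$ on the left of \eqref{C} therefore vanishes, while by \eqref{carried} it equals $\pm\rho(t)$ on the right. With \eqref{rho} we conclude that
\begin{equation}
t\in\fz_0\ .
\end{equation}

The massless vectors of an ideal $\fn$ are those along $\fn\cap\fh$. If they are all carried by $(d-3)$-forms, then $\fn\cap\fh\subset\fz_0$. This completes the proof of (A).

The argument used only the gauge transformations and the quadratic part of \eqref{S}. The obstruction thus persists when arbitrary gauge-invariant interactions of cubic or higher order are added.

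\section{Conclusions}\label{sec:concl}

We have determined which gauge fields of a gauged sigma model admit a local classical dual around a given vacuum. All massive vectors do. A massless vector does exactly when its generator acts trivially on every field, including the other gauge fields. For an ideal this gives the criterion \eqref{crit} and the dual action \eqref{dual}. The smallest gauge algebra that can be reached is $\fh/\fz_0$.

By \eqref{nil}, the criterion holds for the nilradical if and only if it holds for the center. Whenever the center can be dualized, the gauge algebra can thus be reduced beyond $\fg/\fz$ to the reductive algebra $\fg/\fn_{\rm nil}$. For a nilpotent group nothing remains. If $\fg$ has no center, its nilradical can be dualized for any scalar content. For example, the translations in $\mathfrak{iso}(p)$, $p\geq2$, always have the dual \eqref{dualab}, which leaves $\mathfrak{so}(p)$. The nilradical cannot be replaced by the solvable radical in these statements. The solvable algebra $\mathfrak{iso}(2)$ acting on $M=\bbR^2$ has no center, but its rotation is unbroken and acts non-trivially.

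The criterion also answers the question of \cite{GR} about charged matter, within the class of local formulations and for scalar matter. If the center is broken to a discrete group, as in the settings with discrete selection rules that motivated the question, a dual description exists in every dimension $d\geq3$. If matter is charged under an unbroken continuous part of the center, no such description exists, even for $d=3$. A dual in that case must violate one of the conditions (i)--(iii). This is what happens in particle-vortex duality and three-dimensional mirror symmetry, which are non-perturbative quantum equivalences.

We have not treated flux quantization, fermions, or Chern-Simons terms in the quadratic action. It would be interesting to find the global form of \eqref{dual} and compare it with the gauging of finite normal subgroups \cite{Tachikawa}, and to construct its supersymmetric versions.

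\appendix

\section{The dual actions as local formulations}\label{app}

Here we verify that the theory \eqref{dual}, with $\Psi=(\phi,\tilde A,B,V)$ expanded around the vacuum, satisfies the conditions of section \ref{sec:def}. This shows that both directions of (A) refer to the same notion of duality.

Given a perturbative solution $\Psi$, set $\eta=-\cK^{-1}J$ and
\begin{equation}\label{dC}
dC=-Q_\fn^{-1}*\cH-P\hat F-\hat D\eta-\tfrac12[\eta,\eta]\ .
\end{equation}
The equation of $V$ says that the right-hand side lies in $\fk$, and the equation of $B$ then says that it is closed. So $C$ exists by the Poincar\'e lemma, and $A=\hat A+C+\eta$ together with $\phi$ solves the equations of \eqref{S}. Gauge transformations in $\fk$ act only on $C$. A gauge-invariant local function thus depends on $C$ only through $dC$ and its derivatives, and by \eqref{dC} it is local in $\Psi$. This gives (ii).

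Conversely, a solution $(\phi,A)$ determines $\cH=Q_\fn*PF$ with $d(\cH|_\fk)=0$. Any $B$ with $d(B|_\fk)=\cH|_\fk$, together with $V=\cH-\hat DB$, gives a solution of the dual equations. Linearizing the two maps gives (iii).

For (i), map a linearized solution $\Psi^{(1)}$ to a linearized solution of \eqref{S}. The latter extends to all orders. In unitary gauge each order requires solving Klein-Gordon, Proca and Maxwell equations with sources, and the Maxwell source is conserved by the Noether identity and the lower-order equations. Such equations always have solutions in formal Taylor series. Now undo the gauge transformation and map the result back, choosing $B$ to start with the given $B^{(1)}$.

Finally, let $t\in\fk$ and let $B_0$ solve $d*dB_0=0$. Put $B^{(1)}=-Q_{\phi_0}(t,\cdot)|_\fn\,B_0$ and set all other first-order fields to zero. Then $\eta^{(1)}=0$, and \eqref{dC} gives $F^{(1)}=dC^{(1)}=t*dB_0$. This two-form is closed and lies in $\fk$, so we have a linearized solution obeying \eqref{carried}. The same steps apply to the frame obtained from \eqref{parent2}, with $\fk$ replaced by $\fz_0$.

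\end{document}
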